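\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\FF}{\mathbb F}
\newcommand{\Fbar}{\overline{\mathbb F}}
\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathbb V}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\deghat}{\widehat{\deg}}
\newcommand{\Nm}{\operatorname{Nm}}

\title{Sharp degree bounds for Noether normalization over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an $n$-dimensional projective scheme of total degree $\delta$ over $\FF_q$ has a system of parameters in degrees at most $\frac{1}{n+1}\log_q\delta+O_n(1)$, and that this is optimal up to the additive constant. For finite morphisms to $\PP^n$, where the degrees must be equal, we obtain the optimal leading term when $n\le 2$ and come within a factor of two for every $n$. The previous bound, due to Bruce and Erman, is at least $\delta^{n+1}$ when $q<\delta$. Our parameters are built from norms of random linear forms.
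\end{abstract}

\maketitle
\setcounter{section}{1}

Let $X\subseteq\PP^r_{\FF_q}$ be a closed subscheme of dimension $n$. Forms $f_0,\dots,f_n$ of positive degree are a \textsf{system of parameters} on $X$ if they have no common zero on $X$. The homogeneous coordinate ring of $X$ is then finite over $\FF_q[f_0,\dots,f_n]$ \cite[Theorem~1.5.17]{BH}, and if the degrees agree, the $f_i$ induce a finite morphism $X\to\PP^n$. Such forms always exist, but over a small field they cannot always be linear. Following \cite{BE}, we measure $X$ by $\deghat(X)$, the sum of the degrees of its reduced irreducible components.

\begin{question}\label{quest:main}
Suppose that $\deghat(X)\le\delta$. In the worst case, what degrees are needed
\begin{enumerate}
\item for a system of parameters on $X$?
\item for forms inducing a finite morphism $X\to\PP^n$?
\end{enumerate}
\end{question}

Bruce and Erman \cite[Theorem~C]{BE} gave the first effective bound, and in positive dimension we know of no later improvement. They produce a finite morphism using forms of degree $d^{n+1}$, where among other conditions $\max\{d,q/d^n\}\ge\delta$. When $q<\delta$ this degree is at least $\delta^{n+1}$, and they expected that much better is possible for fixed $q$. Our first result replaces this by an explicit logarithmic bound.

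\begin{thmA}
Let $X\subseteq\PP^r_{\FF_q}$ have dimension $n$ and $\deghat(X)\le\delta$. There are forms of degree $d$ inducing a finite morphism $X\to\PP^n_{\FF_q}$ in each of the following cases:
\begin{enumerate}
\item $q^d\ge\delta d^n$;
\item $d$ is a power of $2$ and $d\ge7\max\{1,\lceil\log_q\delta\rceil\}$.
\end{enumerate}
\end{thmA}

The bound in (2) is independent of both $n$ and $r$. For fixed $n$, Theorem~A gives $d\sim\log_q\delta$, but this is not the truth. The $n+1$ parameters can share the work, and our main result settles Question~\ref{quest:main}(1) up to an additive constant.

\begin{thmB}
Fix $q$, $n\ge 0$ and $\delta\ge1$.
\begin{enumerate}
\item Let $d_0,\dots,d_n$ be pairwise coprime integers with
\[
d_i\ge\frac{\log_q\delta}{n+1}+n+3\qquad\text{for all $i$.}
\]
Then every $n$-dimensional $X\subseteq\PP^r_{\FF_q}$ with $\deghat(X)\le\delta$ has a system of parameters with $\deg f_i=d_i$. In particular, it has one in degrees at most $\frac{\log_q\delta}{n+1}+O_n(1)$.
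\item There is an $n$-dimensional $X$ with $\deghat(X)\le\delta$ on which every system of parameters satisfies $\sum_i\deg f_i>\log_q\delta+n-1$.
\end{enumerate}
\end{thmB}

Here and below, implied constants never depend on $q$, $r$ or $\delta$. For Question~\ref{quest:main}(2), let $D(q,n,\delta)$ be the least integer such that every $n$-dimensional $X$ over $\FF_q$ with $\deghat(X)\le\delta$ has a finite morphism to $\PP^n$ induced by forms of degree at most $D(q,n,\delta)$.

\begin{thmC}
Put $L=\log_q\delta$.
\begin{enumerate}
\item For every $n$ we have $\frac{L}{n+1}-1<D(q,n,\delta)\le\frac{2L}{n+1}+O_n(1)$.
\item If $n\le2$, then $D(q,n,\delta)=\frac{L}{n+1}+O(L^{2/3})$ as $L\to\infty$.
\item If $n\ge3$, then $D(q,n,\delta)\le\frac L3+O_n(L^{2/3})$ as $L\to\infty$.
\end{enumerate}
\end{thmC}

We have not determined the leading constant of $D(q,n,\delta)$ for $n\ge3$. We expect it to be $\frac1{n+1}$. Example~\ref{ex:open} explains where our argument stops.

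The closest earlier work, apart from \cite{BE}, is by Lundqvist \cite{Lu}. He treats the case where $X$ is a finite set of \emph{rational} points, and shows that a nonvanishing form of degree at most $d$ exists once $\#X\le q+\dots+q^d$, which is sharp. His tools are linear projection, the classical norm forms \cite{La}, and the Chevalley--Warning theorem. We use all three, and our lower bound is a cone over his example. From \cite{BE} we take the idea of bounding, component by component, the probability that a random form fails to cut down the dimension. Linear Noether normalizations over sufficiently large finite fields are standard (see for instance \cite{CM}), and the sieves of \cite{Po,BK} describe random forms as the degree tends to infinity with $X$ fixed.

For Theorem~B we take norms of random linear forms from fields of pairwise coprime degrees. The key point is a dichotomy for a subvariety on which too many of these forms vanish. Either its span over one of the fields is large, or it lies in a small subspace defined over $\FF_q$ on which several of the forms vanish identically. Both events are very unlikely. Coprime degrees cannot be equal, so Theorem~C(2) needs a second construction, from the conjugates of a single linear form.

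In \S\ref{sec:background} we collect counting lemmas. \S\ref{sec:elementary} contains Theorem~A and the lower bound. \S\ref{sec:coprime} proves Theorems~B and~C(1), and \S\ref{sec:equal} completes the proof of Theorem~C. We end with examples in \S\ref{sec:examples}.

\section{Background}\label{sec:background}

Let $\Fbar$ be an algebraic closure of $\FF_q$. Only supports matter, so we treat subschemes as closed subsets of $\PP^r(\Fbar)$, and components are geometric components. As $\FF_q$ is perfect, this does not change $\deghat$. We represent points by vectors in $\Fbar^{r+1}$, and the dimension of a linear subspace always means its vector space dimension.

The $q$-power Frobenius $\sigma$ acts on coordinates of vectors and on coefficients of forms, so that $(\sigma f)(\sigma P)=\sigma(f(P))$. A subspace is $\sigma^e$-stable if and only if it is defined over $\FF_{q^e}$, and there are finitely many such subspaces. For a set of points $Z$, let $\langle Z\rangle_e$ be the smallest $\sigma^e$-stable subspace containing $Z$. A linear form $\ell$ over $\FF_{q^e}$ vanishes on $Z$ if and only if it vanishes on $\langle Z\rangle_e$. Hence, for uniformly random $\ell$,
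\begin{equation}\label{eq:prob}
\operatorname{Prob}(\ell\text{ vanishes on }Z)=q^{-e\dim\langle Z\rangle_e}.
\end{equation}
The norm $\Nm(\ell)=\prod_{i=0}^{e-1}\sigma^i\ell$ is a form of degree $e$ over $\FF_q$.

We use B\'ezout's inequality $\deghat(Y\cap\VV(f))\le\deg f\cdot\deghat(Y)$ \cite[Example~12.3.1]{Fu}, and two standard consequences in the style of Heintz \cite{He}.

\begin{lemma}\label{lem:bezout}
Let $Y\subseteq\PP^r(\Fbar)$ be closed of dimension at most $n$.
\begin{enumerate}
\item If $\mathcal F$ is any set of forms of degree at most $E$, with $E\ge 1$, then $\deghat(Y\cap\VV(\mathcal F))\le E^n\,\deghat(Y)$.
\item If $\cL$ is a finite set of linear forms, then the number of distinct sets $\{\ell\in\cL:\ell(P)=0\}$ with $P\in Y$ is at most $(1+\#\cL)^n\,\deghat(Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both claims are clear for $n=0$. We induct on $n$ and may assume that $Y$ is irreducible. In (1), either $Y\subseteq\VV(\mathcal F)$, or we apply induction to $Y\cap\VV(f)$ for some $f\in\mathcal F$ not vanishing on $Y$. In (2), a point of $Y$ either gives the same set as a general point, or lies on $Y\cap\VV(\ell)$ for some $\ell\in\cL$ not vanishing on $Y$. So there are at most $1+\#\cL\,(1+\#\cL)^{n-1}\deg Y$ sets.
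\end{proof}

\begin{lemma}\label{lem:spans}
Let $Y\subseteq\PP^r(\Fbar)$ be closed of dimension at most $n$. The number of $u$-dimensional subspaces of the form $\langle Z\rangle_e$, with $Z\subseteq Y$ irreducible, is at most $(2q^{eu})^n\,\deghat(Y)$.
\end{lemma}
\begin{proof}
An irreducible $Z$ is not covered by the finitely many proper $\sigma^e$-stable subspaces of $\langle Z\rangle_e$. Thus $\langle Z\rangle_e=\langle P\rangle_e$ for some $P\in Z$. If this space has dimension $u$, then $P,\sigma^eP,\dots,\sigma^{e(u-1)}P$ is a basis of it.

Let $Y'\subseteq Y$ be the locus where $P,\sigma^eP,\dots,\sigma^{eu}P$ are dependent. It is cut out by minors of degree $1+q^e+\dots+q^{eu}\le2q^{eu}$, so it has at most $(2q^{eu})^n\deghat(Y)$ components. On each component, consider the open set where the first $u$ of these vectors are independent. Their span defines a morphism from this open set to a Grassmannian, and its values are $\sigma^e$-stable. The image is finite and irreducible, so the morphism is constant.
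\end{proof}

\section{Elementary bounds: Proof of Theorem~A}\label{sec:elementary}

We first choose parameters one at a time.

\begin{lemma}\label{lem:one}
Let $X\subseteq\PP^r_{\FF_q}$ have dimension at most $m$. If $\deghat(X)\le q^{e(m+1)}$, then there is a form $f$ of degree $e$ over $\FF_q$ with $\dim(X\cap\VV(f))\le m-1$.
\end{lemma}
\begin{proof}
We may assume $\dim X=m$. The linear forms over $\FF_{q^e}$ that vanish on a given $m$-dimensional component form a subspace of codimension at least $m+1$. The union of these subspaces has at most $1+q^{e(m+1)}(q^{e(r-m)}-1)<q^{e(r+1)}$ elements. So some $\ell$ vanishes on no $m$-dimensional component. Since $\sigma$ permutes these components, the same is true of each conjugate of $\ell$, and we take $f=\Nm(\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
For (1), apply Lemma~\ref{lem:one} with $e=d$ for $m=n,n-1,\dots,0$ in turn. At each application the current scheme has $\deghat\le\delta d^n\le q^d$.

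For (2), put $\lambda=\max\{1,\lceil\log_q\delta\rceil\}$. We apply Lemma~\ref{lem:one} for $m=n,\dots,0$ with degrees $e_m$ dividing $d$, and then raise the resulting forms to the powers $d/e_m$. While $m+1\ge\lambda$ we take $e_m=1$. This is allowed because $\deghat$ stays at most $\delta\le q^{m+1}$.

For $m+1<\lambda$ we take $e_m=d/2^{\lfloor\log_2(m+1)\rfloor}$, so that $d\le e_m(m+1)<2d$. We have $\lambda!\ge(\lambda/3)^\lambda$, and $6x\le2^{x-1}$ for $x=d/\lambda\ge7$. Therefore the current scheme always satisfies
\[
\deghat\le\delta\prod_{i=1}^{\lambda}\frac{2d}{i}\le q^\lambda\Bigl(\frac{6d}{\lambda}\Bigr)^{\lambda}\le q^\lambda2^{d-\lambda}\le q^{e_m(m+1)}.\qedhere
\]
\end{proof}

The lower bound comes from rational points.

\begin{prop}\label{prop:lower}
For all $n,s\ge0$ there is an $n$-dimensional $X\subseteq\PP^{n+s}_{\FF_q}$ with $\deghat(X)=1+q+\dots+q^s$ on which every system of parameters satisfies $\sum_i\deg f_i\ge n+s+1$.
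\end{prop}
\begin{proof}
Let $X$ be the union of the $n$-planes over $\FF_q$ containing $\VV(x_0,\dots,x_s)$. They correspond to the points of $\PP^s(\FF_q)$, and they cover $\PP^{n+s}(\FF_q)$. By Chevalley's theorem \cite{Ch}, forms over $\FF_q$ whose degrees sum to less than the number of variables have a nontrivial common zero over $\FF_q$. Such a zero lies on $X$.
\end{proof}

\section{Probabilistic Analysis I: Proof of Theorem~B}\label{sec:coprime}

\begin{prop}\label{prop:coprime}
Let $X\subseteq\PP^r_{\FF_q}$ have dimension at most $n$ and $\deghat(X)\le\delta$. Let $d_0,\dots,d_n$ be pairwise coprime integers, each at least $d$. Let $\ell_i$ be independent, uniformly random linear forms over $\FF_{q^{d_i}}$. Then
\[
\operatorname{Prob}\bigl(X\cap\VV(\Nm(\ell_0),\dots,\Nm(\ell_n))\neq\emptyset\bigr)<2^{2n+3}\,q^{n^2}\,\delta\,q^{-(n+1)d}.
\]
In particular, the probability is less than $4^{-n}$ if $d\ge\frac{\log_q\delta}{n+1}+n+3$.
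\end{prop}

\begin{proof}
Suppose $P\in X$ is a zero of $\sigma^{a_i}\ell_i$ for each $i$. Choose $a$ with $a\equiv a_i\pmod{d_i}$ for all $i$. Then $\sigma^{-a}P\in X$ is a common zero of $\ell_0,\dots,\ell_n$. So it suffices to bound the probability that the $\ell_i$ have a common zero on $X$. For $I\subseteq\{0,\dots,n\}$ write $X_I=X\cap\VV(\ell_i:i\in I)$, so that $\deghat(X_I)\le\delta$. We consider two events.

\emph{Large spans.} Let $\mathcal E_1$ be the event that, for some $I$ and some $i\notin I$, the form $\ell_i$ vanishes on a component $Z$ of $X_I$ with $\dim\langle Z\rangle_{d_i}\ge n+1$. There are $(n+1)2^n\le2^{2n}$ pairs $(I,i)$, and $\ell_i$ is independent of $X_I$. By \eqref{eq:prob},
\[
\operatorname{Prob}(\mathcal E_1)\le2^{2n}\delta q^{-(n+1)d}.
\]

\emph{Small spans.} Let $\mathcal E_2$ be the event that there are a set $I_0\subseteq\{0,\dots,n\}$ and a subspace $T=\langle Z\rangle_1$, with $Z\subseteq X$ irreducible, such that
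\[
\dim T\le n,\qquad \#I_0\cdot\dim T\ge n+1,\qquad \ell_i|_T=0\text{ for all }i\in I_0.
\]
By Lemma~\ref{lem:spans} there are at most $\sum_{t=1}^n(2q^t)^n\delta\le2^{n+1}q^{n^2}\delta$ possible $T$. There are at most $2^{n+1}$ possible $I_0$. By \eqref{eq:prob} and independence,
\[
\operatorname{Prob}(\mathcal E_2)\le2^{2n+2}q^{n^2}\delta q^{-(n+1)d}.
\]

\emph{The dichotomy.} It remains to show that if the $\ell_i$ have a common zero on $X$ and $\mathcal E_1$ fails, then $\mathcal E_2$ holds. Choose $I$ minimal such that $\dim X_I\ge n+1-\#I$. The full index set has this property and the empty set does not. Let $Z$ be a component of $X_I$ of dimension at least $n+1-\#I$. By minimality $\dim X_{I\setminus\{i\}}\le n+1-\#I$ for every $i\in I$, so $Z$ is also a component of $X_{I\setminus\{i\}}$. Put $U_i=\langle Z\rangle_{d_i}$ and $T=\langle Z\rangle_1$. Since $\mathcal E_1$ fails,
\begin{equation}\label{eq:small}
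\dim U_i\le n\qquad\text{for all }i\in I.
\end{equation}
Let $I_0=\{i\in I:U_i=T\}$ and $I_1=I\setminus I_0$.

We claim that for each $B\subseteq I_1$ there is a subspace $A_B$ with
\[
Z\subseteq A_B\subseteq T,\qquad\dim A_B\ge\dim Z+1+\#B,\qquad A_B\subseteq U_i\text{ for all }i\in I\setminus B.
\]
For $B=\emptyset$ take the linear span of $Z$. Given $A_B$ and $j\in I_1\setminus B$, let $\gamma=\sigma^c$, where $c\equiv1\pmod{d_j}$ and $c\equiv0\pmod{d_i}$ for $i\ne j$. Set $A_{B\cup\{j\}}=A_B+\gamma A_B$. The containments persist because $\gamma$ preserves $T$ and each $U_i$ with $i\neq j$. If the dimension did not increase, then $A_B$ would be $\gamma$-stable. Since $Z\subseteq A_B\subseteq U_j$, we have $U_j=\sum_k\sigma^{kd_j}A_B$, so $U_j$ would be $\gamma$-stable too. Being stable under $\sigma^c$ and $\sigma^{d_j}$, it would be $\sigma$-stable and hence equal to $T$. This contradicts $j\in I_1$ and proves the claim.

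If $I_0$ were empty, taking $B=I\setminus\{i\}$ would give $\dim U_i\ge(n+2-\#I)+(\#I-1)=n+1$, contrary to \eqref{eq:small}. So $I_0\ne\emptyset$, and $\dim T\le n$ by \eqref{eq:small}. Taking $B=I_1$ gives $\dim T\ge n+2-\#I_0$. As $1\le\#I_0\le n+1$, it follows that $\#I_0\cdot\dim T\ge n+1$. Finally, for $i\in I_0$ the form $\ell_i$ vanishes on $U_i=T$. Thus $\mathcal E_2$ holds.

The last assertion follows from $(n+1)(n+3)=n^2+4n+3$ and $q\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
The first statement of (1) follows from Proposition~\ref{prop:coprime}. For the second, take $d_i=h+i\cdot n!$, where $h$ is the least admissible integer with $h\equiv1\pmod{n!}$. These are pairwise coprime, since a prime dividing two of them would divide $n!$.

For (2), apply Proposition~\ref{prop:lower} with the largest $s$ such that $1+q+\dots+q^s\le\delta$. Then $\delta<q^{s+2}$, so $n+s+1>\log_q\delta+n-1$.
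\end{proof}

\begin{proof}[Proof of Theorem~C(1)]
The lower bound follows from Theorem~B(2), and the upper bound for $n=0$ follows from Theorem~B(1). Let $n\ge1$ and $k=(2n)!$. Let $h$ be the least integer with $h\equiv1\pmod k$ and $h-nk\ge\frac L{n+1}+n+3$. The integers $h+ik$ with $|i|\le n$ are pairwise coprime. For $0\le i\le n$, choose independent random linear forms $\ell_i^{\pm}$ over $\FF_{q^{h\pm ik}}$, and put
\[
f_i=\Nm(\ell_i^+)\Nm(\ell_i^-).
\]
Every $f_i$ has degree $2h$. A common zero of the $f_i$ is a common zero of one factor from each. For each of the $2^{n+1}$ choices of factors, Proposition~\ref{prop:coprime} shows that such a zero exists on $X$ with probability less than $4^{-n}\le2^{-(n+1)}$. So some choice of the $\ell_i^\pm$ gives a system of parameters.
\end{proof}

\section{Probabilistic Analysis II: Equal degrees}\label{sec:equal}

The goal of this section is the following statement.

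\begin{prop}\label{prop:equal}
Let $n\in\{1,2\}$, and suppose that $L=\log_q\delta$ exceeds a suitable absolute constant. There is an integer $d$, depending only on $n$ and $L$, with
\[
L+25L^{2/3}\le(n+1)d\le L+28L^{2/3},
\]
such that for every $X\subseteq\PP^r_{\FF_q}$ with $\dim X\le n$ and $\deghat(X)\le\delta$, some $n+1$ forms of degree $d$ over $\FF_q$ have no common zero on $X$.
\end{prop}

We fix notation. Put $N=n+1$, which is prime. Let $N^\nu$ be the power of $N$ in $[L^{2/3},NL^{2/3})$, and let $M$ be the least multiple of $N^\nu$ with $M\ge L+25L^{2/3}$. Write
\[
M=N^\nu\mu,\qquad d=M/N,\qquad Q=q^M,\qquad K=\FF_Q,\qquad\kappa=3L^{2/3}.
\]
Since $L$ is large, $M\le2L$ and $\mu\le2L^{1/3}$. The reason for this choice of $M$ is that
\begin{equation}\label{eq:gcd}
\text{if }N\nmid j,\text{ then }\gcd(j,M)\le\mu\text{ and }\sigma^j|_K\text{ has order at least }L^{2/3}.
\end{equation}

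We begin by bounding the number of variables.

\begin{lemma}\label{lem:project}
In Proposition~\ref{prop:equal} we may assume that $r+1\le2L$.
\end{lemma}
\begin{proof}
For a closed set $Y$, put $\omega(Y)=\sum_Zq^{2\dim Z}\deg Z$, summed over the components of $Y$. Let $\ell$ be a random linear form over $\FF_q$. It vanishes on a positive-dimensional $Z$ with probability at most $q^{-2}$, and otherwise $\omega(Z\cap\VV(\ell))\le q^{-2}\omega(Z)$. It vanishes on a point with probability at most $q^{-1}$. As $2q^{-2}\le q^{-1}$, some $\ell$ satisfies $\omega(Y\cap\VV(\ell))\le\omega(Y)/q$.

Starting from $\omega(X)\le q^{2n}\delta$, we find $\lfloor L\rfloor+2n+1\le 2L$ linear forms with no common zero on $X$. The projection they define is finite on $X$ and does not increase $\deghat$. So we may replace $X$ by its image and pull forms back.
\end{proof}

Next we bound the kernel of a linearized trinomial. Related square root bounds appear in \cite{KO} for ordinary trinomials and in \cite{MM} for certain linearized ones.

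\begin{lemma}\label{lem:trinomial}
Let $n=2$, let $0,i,j$ be distinct modulo $3$, and let $0\ne(c_0,c_1,c_2)\in K^3$. Then $c_0z+c_1\sigma^iz+c_2\sigma^jz=0$ has at most $q^\kappa$ solutions $z\in K$.
\end{lemma}
\begin{proof}
If some coefficient is zero, the ratio of two nonzero solutions is fixed by one of $\sigma^i,\sigma^j,\sigma^{i-j}$. By \eqref{eq:gcd} there are then at most $q^\mu$ solutions.

Now assume that no coefficient is zero. Let $\tau=\sigma^i$ and $\tau'=\sigma^j$ generate the group $\Gamma$ of automorphisms of $K$. Its fixed field is $\FF_{q^g}$ with $g\le\mu$, and $\#\Gamma=M/g$. The solutions form an $\FF_{q^g}$-vector space. Let $p\in K^t$ be a vector whose entries are a basis. By Galois descent the $\Gamma$-conjugates of $p$ span $K^t$. Moreover $\tau'p=\alpha p+\beta\tau p$ with $\beta\ne0$.

Let $A_m$ be the $K$-span of $p,\tau p,\dots,\tau^mp$, with $A_{-1}=0$, and put $k=\lceil\sqrt{2M/g}\rceil$. Suppose that $p,\dots,\tau^kp$ are independent. For $m<k$, both $\tau$ and $\tau'$ map $A_m\setminus A_{m-1}$ into $A_{m+1}\setminus A_m$. Hence $\tau^x\tau'^yp\in A_{x+y}\setminus A_{x+y-1}$ whenever $x,y\ge0$ and $x+y\le k$. There are more than $k^2/2\ge\#\Gamma$ such pairs $(x,y)$, so two of them give the same element of $\Gamma$. These two have the same sum $x+y$, and so $\tau'\tau^{-1}$ has order at most $k$. This contradicts \eqref{eq:gcd}, since $k\le2\sqrt L+1<L^{2/3}$.

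Therefore $A_m$ is $\tau$-stable for some $m<k$. It is then also $\tau'$-stable, so $t\le k$. Finally, $gk\le\sqrt{2M\mu}+\mu\le\kappa$.
\end{proof}

The main estimate concerns $N$ conjugates of one random hyperplane. Put $B=2Lq^\kappa$, and note that $B^2\le Q/2$ because $L$ is large.

\begin{lemma}\label{lem:main}
Let $X$ be as in Proposition~\ref{prop:equal}, with $r+1\le 2L$. Let $0=j_0<\dots<j_n<M$ be distinct modulo $N$, and let $\ell$ be a uniformly random linear form over $K$. Then
\[
\operatorname{Prob}\bigl(\ell(\sigma^{j_0}P)=\dots=\ell(\sigma^{j_n}P)=0\text{ for some }P\in X\bigr)\le66B^8\,\delta/Q.
\]
\end{lemma}

\begin{proof}
Extend the indices to all $i\in\ZZ$ by $j_{i+N}=j_i+M$. For $P\in X$ put
\[
v_i=\sigma^{j_i}P,\qquad U=\langle P\rangle_M,\qquad W=\operatorname{span}(v_i:i\in\ZZ)=\sum_{i=0}^n\sigma^{j_i}U,
\]
and let $u=\dim U$ and $w=\dim W$. The condition at $P$ says that $\ell$ vanishes on $W$, which has probability $Q^{-w}$. Call $P$ \textsf{regular} if every $N$ consecutive $v_i$ are independent. We bound the contributions of five classes of points, which together cover $X$.

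\emph{Case 1: $P$ is regular.} Call $\ell$ bad if it vanishes on $W$ for some regular $P\in X$, and fix such a point $P_\ell$ for each bad $\ell$. Given linear forms $\lambda=(\lambda_0,\dots,\lambda_n)$ over $K$, call $P$ \textsf{$\lambda$-regular} if $\det(\lambda_a(v_{i+b}))_{0\le a,b\le n}\ne0$ for $i=0,\dots,n$. This then holds for all $i$, since $v_{i+N}=\sigma^Mv_i$.

For regular $P$, the product of these $N$ determinants is a nonzero polynomial of degree $N^2$ in the coefficients of $\lambda$. By the Schwartz--Zippel lemma it is nonzero for at least a fraction $1-N^2/Q\ge\frac12$ of all $\lambda$. So we can fix $\lambda$ such that $P_\ell$ is $\lambda$-regular for at least half of the bad $\ell$.

Fix also a linear form $\ell'$ over $K$, and write $\ell_s=\ell'+\sum_as_a\lambda_a$. We count the $s\in K^N$ for which $\ell_s$ vanishes on $W$ for some $\lambda$-regular $P\in X$. At such a point, the square matrix obtained by evaluating $\lambda_0,\dots,\lambda_n,\ell'$ on $v_i,\dots,v_{i+N}$ is singular for each $i=0,\dots,n$. After applying $\sigma^{-j_i}$, its determinant is a form in $P$ of degree
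\[
\sum_{b=0}^Nq^{j_{i+b}-j_i}\le2Q.
\]
By Lemma~\ref{lem:bezout}(1), these $N$ forms cut out a subset of $X$ with at most $(2Q)^n\delta$ components.

Let $C$ be the open set of $\lambda$-regular points on one of these components. For $P\in C$, let $s^{(i)}(P)\in\Fbar^N$ be the unique solution of $\ell_s(v_i)=\dots=\ell_s(v_{i+n})=0$. By Cramer's rule $s^{(i)}$ is a morphism on $C$. The vanishing of the $i$-th determinant shows that $s^{(i)}$ also solves $\ell_s(v_{i+N})=0$, so $s^{(i)}=s^{(i+1)}$. Hence $s^{(0)}=s^{(N)}=\sigma^Ms^{(0)}$. Thus $s^{(0)}$ takes values in the finite set $K^N$, and it is constant on $C$.

So at most $(2Q)^n\delta$ of the $Q^{n+1}$ values of $s$ occur. Averaging over $\ell'$, we find that $\ell$ is bad with probability at most $2\cdot2^n\delta/Q\le8\delta/Q$.

\emph{Case 2: $P$ is not regular and $w\ge u+n$.} Let $Z$ be an $n$-dimensional component of $X$. Choose coordinates $y_0,\dots,y_n$ among $x_0,\dots,x_r$ that are algebraically independent on the affine cone over $Z$. For $0\le i\le n$, the determinant of the matrix $\bigl(y_a^{q^{j_{i+b}-j_i}}\bigr)_{0\le a,b\le n}$ is a nonzero polynomial in the $y_a$, because its monomials are distinct. So it does not vanish on $Z$. It has degree at most $2Q$, and it vanishes wherever $v_i,\dots,v_{i+n}$ are dependent.

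It follows that the nonregular points of $X$ lie in a closed set of dimension at most $n-1$ with $\deghat\le6Q\delta$. By Lemma~\ref{lem:spans}, they give at most $6Q\delta(2Q^u)^{n-1}$ spaces $U$ of dimension $u$. Since $U$ determines $W$ and $n\le2$, the contribution is at most
\[
\sum_{u=1}^{r+1}6Q\delta(2Q^u)^{n-1}Q^{-u-n}\le24L\,\delta/Q.
\]

\emph{Case 3: $w=u$.} Here $W=U$ is stable under $\sigma^{j_1}$ and $\sigma^M$. So $W=\langle P\rangle_g$, where $g=\gcd(j_1,M)\le\mu$. By Lemma~\ref{lem:spans}, the contribution is at most
\[
\sum_{u\ge1}(2q^{\mu u})^2\delta\,Q^{-u}\le8q^{2\mu}\,\delta/Q.
\]

If $n=1$ we have covered every point. If $n=2$, the points with $w=u+1$ remain.

\emph{Case 4: $n=2$, $u=1$ and $w=2$.} Then $P$ is defined over $K$. Scale it so that one coordinate is $1$. There is a relation $c_0P+c_1\sigma^{j_1}P+c_2\sigma^{j_2}P=0$ with $0\ne c\in K^3$, and the chosen coordinate shows that $c_0+c_1+c_2=0$. Up to scaling there are $Q+1$ such $c$.

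Given $c$, Lemma~\ref{lem:trinomial} confines the coordinates of $P$ to a set $\Lambda$ of size at most $q^\kappa$. Let $\cL$ consist of the forms $x_a-zx_b$ with $z\in\Lambda$, so that $\#\cL\le B^2$. The members of $\cL$ vanishing at $P$ determine $P$. By Lemma~\ref{lem:bezout}(2), the contribution is at most
\[
(Q+1)(1+B^2)^2\delta\,Q^{-2}\le8B^4\,\delta/Q.
\]

\emph{Case 5: $n=2$ and $w=u+1\ge3$.} Let $\cL_w$ be the set of linear forms $\phi$ over $K$ that have at most $w+1$ nonzero coefficients and satisfy
\[
c_0\phi+c_1\sigma^{-j_1}\phi+c_2\sigma^{-j_2}\phi=0
\]
for some $0\ne c\in K^3$ with $c_0+c_1+c_2=0$. This set is $\sigma$-stable, and $\#\cL_w\le(Q+1)B^{w+1}$ by Lemma~\ref{lem:trinomial}.

We claim that $W$ is cut out by members of $\cL_w$. Choose $w$ coordinates that restrict to a basis of the dual of $W$. For each other coordinate $x_a$, there is a unique form $\phi_a$ vanishing on $W$ that differs from $x_a$ by a $K$-linear combination of the chosen coordinates. The $\phi_a$ cut out $W$.

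Since $\sigma^{j_i}U\subseteq W$, the three forms $\sigma^{-j_i}\phi_a$ all vanish on $U$. They involve only $x_a$ and the chosen coordinates. The forms in these $w+1$ coordinates that vanish on $U$ make up a space of dimension $w+1-u=2$. So the three forms are dependent over $K$, and the coefficient of $x_a$ shows that $c_0+c_1+c_2=0$ in the relation. Thus $\phi_a\in\cL_w$, as claimed.

A form $\phi\in\cL_w$ vanishes on $W$ if and only if $(\sigma^{-j_i}\phi)(P)=0$ for $i=0,1,2$. Hence the members of $\cL_w$ vanishing at $P$ determine $W$. By Lemma~\ref{lem:bezout}(2), the contribution is at most
\[
\sum_{w\ge3}(3QB^{w+1})^2\delta\,Q^{-w}\le18B^8\,\delta/Q.
\]

Adding the five contributions proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:equal}]
By Lemma~\ref{lem:project} we may assume $r+1\le2L$. Let $\ell$ be a uniformly random linear form over $K$, and put
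\[
G=\prod_{i=0}^{d-1}\sigma^{Ni}\ell.
\]
This form of degree $d$ is defined over $\FF_{q^N}$. Choose a basis $\theta_0,\dots,\theta_n$ of $\FF_{q^N}$ over $\FF_q$, and write $G=\sum_i\theta_if_i$ with each $f_i$ defined over $\FF_q$.

Suppose $P\in X$ is a common zero of $f_0,\dots,f_n$. Then $P$ is a zero of $G,\sigma G,\dots,\sigma^nG$. So each residue class modulo $N$ contains an integer $j$ with $\ell(\sigma^jP)=0$, and this condition depends only on $j$ modulo $M$. After replacing $P$ by a conjugate, the event of Lemma~\ref{lem:main} occurs for one of at most $M^2$ sequences $j_0,\dots,j_n$. The probability of this is at most
\[
66M^2B^8\,\delta/Q\le264L^2(2L)^8q^{8\kappa-25L^{2/3}}\le264L^2(2L)^8\,2^{-L^{2/3}},
\]
which is less than $1$ once $L$ exceeds an absolute constant.
\end{proof}

\begin{proof}[Proof of Theorem~C(2) and (3)]
Part (2) follows from Theorem~B when $n=0$, and from Proposition~\ref{prop:equal} and Theorem~C(1) when $n=1,2$.

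For (3), put $\delta'=\delta L^{n-2}$, and let $d$ be the degree that Proposition~\ref{prop:equal} provides for surfaces with $\deghat\le\delta'$. For large $L$ we have $d=L/3+O_n(L^{2/3})\le L$ and $q^{3d}\ge\delta'$. So we may apply Lemma~\ref{lem:one} with $e=d$ for $m=n,\dots,3$. This uses $n-2$ forms of degree $d$ and leaves a scheme of dimension at most $2$ with $\deghat\le\delta d^{n-2}\le\delta'$. Proposition~\ref{prop:equal} supplies the last three forms.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
Consider surfaces over $\FF_2$ with $\deghat(X)\le1000$. The bound of \cite{BE} gives forms of degree $10^9$. Since $2^{19}\ge1000\cdot19^2$, Theorem~A(1) gives forms of degree $19$. Proposition~\ref{prop:lower} with $s=8$ shows that degree $3$ does not always suffice.
\end{example}

\begin{example}
Theorem~A(1) gives a linear Noether normalization whenever $\delta\le q$. Proposition~\ref{prop:lower} with $s=1$ shows that this fails for $\delta=q+1$, in every dimension.
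\end{example}

\begin{example}
Norms from a single field cannot achieve the bound of Theorem~B when $n\geq 1$. The hypersurface $X=\VV(x_0^{q^d}x_1-x_0x_1^{q^d})\subseteq\PP^{n+1}$ has degree $q^d+1$ and contains every $\FF_{q^d}$-point. Any $n+1$ linear forms over $\FF_{q^d}$ vanish at such a point. So their norms are never a system of parameters on $X$, even though $d$ is approximately $\log_q\deghat(X)$.
\end{example}

\begin{example}\label{ex:open}
The forms $f_0,\dots,f_n$ in the proof of Proposition~\ref{prop:equal} make sense for every $n$. The argument of Case~1 of Lemma~\ref{lem:main} also works for every $n$, and bounds the contribution of regular points by $2^{n+1}\delta/Q$ once $Q\ge 2N^2$. For $n\ge3$, however, the nonregular points can fill out a locus of dimension at least two, and we do not have an adequate bound for their contribution. A bound of the shape $\delta Q^{-1+o(1)}$, for suitable $M$, would give $D(q,n,\delta)\sim\frac{1}{n+1}\log_q\delta$ in all dimensions.
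\end{example}

\end{document}
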